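\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}

\def\SO{\mathrm{SO}}
\def\U{\mathrm{U}}
\def\T{\mathrm{T}}
\def\Hol{\mathrm{Hol}}
\def\Ric{\mathrm{Ric}}
\def\tr{\mathrm{tr}}
\def\Sym{\mathrm{Sym}}
\def\grad{\mathrm{grad}}
\def\dd{\mathrm d}
\def\f{\varphi}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\uu{\mathfrak{u}}
\def\hh{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\nn{\mathfrak{n}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\title{The holonomy of compact lcK manifolds without Berger's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Madani, Moroianu and Pilca classified the compact locally conformally K\"ahler (lcK) manifolds with non-generic Riemannian holonomy by examining the cases of the Berger--Simons theorem one at a time. We give a short proof which does not use that theorem. A single divergence formula, whose integrand is non-negative by an estimate of Casimir eigenvalues, constrains at once the parallel vectors, the parallel $2$-forms and the holonomy algebra itself. The possible holonomy groups then follow by linear algebra. We also obtain short proofs of the two companion results of these authors, on Einstein lcK metrics and on conformally related K\"ahler metrics.
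\end{abstract}
\maketitle

\section{Introduction}

The holonomy of a K\"ahler metric is unitary, but a conformal change usually destroys this property. It is natural to ask when a metric which is locally conformal to a K\"ahler one can still have reduced holonomy. On compact manifolds the answer was found by F.~Madani, A.~Moroianu and M.~Pilca \cite{MMP}, after earlier work of Moroianu on parallel vector fields \cite{Mor}. The aim of this paper is to prove their classification in a simpler way.

A connected Hermitian manifold $(M^{2n},g,J)$, $n\ge2$, with fundamental form $\Omega:=g(J\cdot,\cdot)$, is {\em locally conformally K\"ahler} (lcK) if
\[\dd\Omega=2\theta\wedge\Omega\]
for a closed $1$-form $\theta$, the {\em Lee form}. Wherever $\theta=\dd\f$, the metric $e^{-2\f}g$ is K\"ahler. The structure is {\em proper} if $\theta\not\equiv0$, {\em globally conformally K\"ahler} (gcK) if $\theta$ is exact, {\em strictly lcK} if it is not, and {\em Vaisman} if $\theta$ is non-zero and parallel. A $4$-manifold with two conformal K\"ahler metrics whose complex structures induce opposite orientations is called {\em ambik\"ahler} \cite{ACG}.

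We prove the following three results of \cite{MMP}. The last one is the main theorem.

\begin{Theorem}\label{t1}
A compact proper lcK manifold whose metric is Einstein has positive scalar curvature and is gcK.
\end{Theorem}

These manifolds are therefore covered by the work of C.~LeBrun \cite{LeBrun} for $n=2$ and of A.~Derdzinski and G.~Maschler \cite{DM03,DM06} for $n\ge3$, which gives the list in \cite[Theorem 1.1]{MMP}. We will not need that list.

\begin{Theorem}\label{t2}
Let $(g_+,J_+)$ and $(g_-=e^{-2\f}g_+,J_-)$ be K\"ahler structures on a compact connected manifold $M^{2n}$, $n\ge2$, with $\f$ non-constant. Then $J_+J_-=J_-J_+$. For $n=2$ the manifold is ambik\"ahler, and for $n\ge3$ the two structures come from the Calabi Ansatz of Section~\ref{scal}.
\end{Theorem}

\begin{Theorem}\label{t3}
A compact proper lcK manifold $(M^{2n},g,J,\theta)$, $n\ge2$, with $\Hol(M,g)\subsetneq\SO(2n)$ is of exactly one of the following types.
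\begin{enumerate}[label=\arabic*.]
\item It is Vaisman, hence strictly lcK, and $\Hol(M,g)\simeq\SO(2n-1)$.
\item It is gcK, and one of the following holds:
\begin{enumerate}[label=\alph*),leftmargin=0.6cm]
\item $n\ge3$, $\Hol_0(M,g)\simeq\U(n)$, and $(M,g,J)$ comes from the Calabi Ansatz;
\item $n=2$, $\Hol_0(M,g)\simeq\U(2)$, and $M$ is ambik\"ahler, the second complex structure being defined up to sign;
\item $\Hol_0(M,g)\simeq\SO(2n-1)$, and a covering of degree at most two is as in Theorem~\ref{tpar}\,(ii).
\end{enumerate}
\end{enumerate}
\end{Theorem}

In case 2b the second complex structure thus lives on a covering of degree at most two. This is also the sense in which 2b is proved in \cite[\S6.2]{MMP}. In case 2a we show that the finite covering allowed in \cite{MMP} is unnecessary.

The proof in \cite{MMP}, on which later work such as \cite{BFM} relies, is the only one known to us. It starts from the Berger--Simons theorem. Parallel splittings, parallel vector fields and parallel complex structures are then handled by three separate curvature computations. The symmetric case uses a theorem of Lichnerowicz and Tashiro, the quaternion-K\"ahler case uses the main result of \cite{GMS}, and dimension four uses the Buchdahl--Lamari theorem.

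None of these theorems is needed here, and the three computations are replaced by one. Let $\cH$ be the orthogonal complement of $\theta$ and $J\theta$. The commutators $[\nabla_XJ,\nabla_YJ]$ essentially reproduce the projection onto $\uu(\cH)$. Integration by parts (Lemma~\ref{lint}) therefore shows that a certain Casimir-type expression in any parallel tensor has integral zero. This expression is non-negative on vectors, $2$-forms and symmetric endomorphisms of $\Lambda^2$ (Lemma~\ref{lcas}). We apply this to {\em the orthogonal projection onto the holonomy algebra}, and find that $\su(\cH)$ normalizes that algebra. Very few subalgebras of $\so(2n)$ have this property.

Divergence formulas for $G$-structures are a known tool, see \cite{BH,Nied}, and a related but different one is used for parallel complex structures in \cite[\S5]{MMP}. The new points are Lemma~\ref{lcas} and its application to the holonomy algebra. The rest of the paper shortens arguments which have precedents. From \cite{MMP} come equation \eqref{df}, which we derive differently, the first half of the proof of Theorem~\ref{tpar}, and the Lefschetz argument in Section~\ref{skah}. The warped product description is due to \cite{Mor}. The use of normal geodesics in Section~\ref{scal} follows \cite[Proposition 6.2]{MMP} and \cite{DM06}. No result of these papers is assumed.

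\section{Preliminaries}

We use $g=\la\cdot,\cdot\ra$ to identify vectors with $1$-forms, and skew-symmetric endomorphisms $A$ with $2$-forms $\la A\cdot,\cdot\ra$. Thus
\[(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X,\qquad [A,X\wedge Y]=AX\wedge Y+X\wedge AY.\]
If $\{e_i\}$ is an orthonormal frame, the $e_i\wedge e_j$, $i<j$, are orthonormal in $\Lambda^2=\so(\T M)$. The holonomy algebras of the Levi-Civita connection $\nabla$ form a parallel subbundle $\hh\subset\Lambda^2$. The curvature operator $R$ is symmetric and has values in $\hh$, so $R(\hh^\perp)=0$.

Let $(M^{2n},g,J,\theta)$ be lcK, and put $S:=\nabla\theta+\theta\otimes\theta$. The conformal change formulas \cite[Theorem 1.159]{Besse}, applied to the local K\"ahler metrics $e^{-2\f}g$, give
\begin{gather}
\nabla_XJ=X\wedge J\theta+JX\wedge\theta,\label{nJ}\\
\Ric^K=\Ric+2(n-1)S-\bigl(\delta\theta+2(n-1)|\theta|^2\bigr)g,\label{ric}
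\end{gather}
where $\Ric^K$ is the Ricci tensor of these metrics. It is $J$-invariant.

On the open set $M':=\{\theta\ne0\}$, let $\cV$ be the span of $\theta$ and $J\theta$, and let $\cH:=\cV^\perp$. We write $J=J_\cH+J_\cV$ and $J':=J_\cH-J_\cV$. By \eqref{nJ},
\begin{equation}\label{nJ2}
\nabla_UJ=0\ \text{ for }U\in\cV,\qquad 0\ne\nabla_XJ\in\cH\wedge\cV\ \text{ for }0\ne X\in\cH.
\end{equation}
In particular $J$ is not parallel near any point of $M'$. For $X,Y\in\cH$ we have $[X\wedge\theta,Y\wedge\theta]=|\theta|^2X\wedge Y$ and $[X\wedge\theta,Y\wedge J\theta]=\la X,Y\ra\,\theta\wedge J\theta$, so
\begin{equation}\label{comm}
[\nabla_XJ,\nabla_YJ]=|\theta|^2\bigl(X\wedge Y+JX\wedge JY+2\la JX,Y\ra J_\cV\bigr).
\end{equation}

\section{Einstein lcK metrics}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\Ric=\lambda g$. By \eqref{ric}, $S$ commutes with $J$. For $\eta:=J\theta$, formula \eqref{nJ} gives $\nabla_X\eta=JSX-\eta(X)\theta-|\theta|^2JX$, whence
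\[\dd\eta=2JS+\theta\wedge\eta-2|\theta|^2\Omega.\]
By \eqref{ric}, the Ricci form of the local K\"ahler metrics is then
\[(\lambda-\delta\theta)\,\Omega+(n-1)(\dd\eta-\theta\wedge\eta).\]
This form is closed, that is,
\[\bigl(2(\lambda-\delta\theta)\theta-\dd\delta\theta\bigr)\wedge\Omega+2(n-1)\,\theta\wedge\bigl(JS-|\theta|^2\Omega\bigr)=0.\]
If $\beta$ is a $1$-form and $B$ is symmetric and commutes with $J$, the contraction of $\beta\wedge JB$ with $\Omega$ is $\frac12(\tr B)\beta-B\beta$. We contract the last equation with $\Omega$, and use $\tr S=|\theta|^2-\delta\theta$ and $2S\theta=\dd|\theta|^2+2|\theta|^2\theta$. For $f:=\delta\theta+|\theta|^2$ the result is
\begin{equation}\label{df}
\dd f=\bigl(2\lambda-3f-(2n-4)|\theta|^2\bigr)\theta.
\end{equation}
Suppose that $\lambda\le0$, and let $f_+:=\max(f,0)$. The function $f_+^2$ is $C^1$, and \eqref{df} yields
\[\int_M\bigl(f_+^3-f_+^2|\theta|^2\bigr)=\int_Mf_+^2\,\delta\theta=2\int_Mf_+\la\dd f,\theta\ra\le-6\int_Mf_+^2|\theta|^2.\]
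Hence $f\le0$, which contradicts $\int_Mf=\int_M|\theta|^2>0$. So $\lambda>0$. By Myers' theorem $\pi_1(M)$ is finite, and $\theta$ is exact.
\end{proof}

\section{The holonomy algebra of a compact lcK manifold}\label{shol}

In this section $(M^{2n},g,J,\theta)$ is a compact proper lcK manifold.

\subsection{An integral formula}

\begin{Lemma}\label{lint}
If $P$ is a parallel symmetric bilinear form on $\Lambda^2$ with $P(\hh,\cdot)=0$, then
\[\int_{M'}|\theta|^2\Bigl(\tr\bigl(P|_{\uu(\cH)}\bigr)+P(J_\cH,J_\cV)\Bigr)=0.\]
\end{Lemma}

\begin{proof}
The vector field $Z:=\sum_{i,j}P\bigl(e_i\wedge e_j,[J,\nabla_{e_j}J]\bigr)e_i$ has divergence
\[2\sum_{i<j}P\bigl(e_i\wedge e_j,[\nabla_{e_i}J,\nabla_{e_j}J]\bigr)+\sum_{i<j}P\bigl(e_i\wedge e_j,[J,[R_{e_i,e_j},J]]\bigr).\]
The second sum is a trace over $\Lambda^2$. In a basis adapted to $\hh\oplus\hh^\perp$ all its terms vanish, because $P$ kills $\hh$ and $R$ kills $\hh^\perp$. The first sum vanishes outside $M'$. On $M'$ we compute it in a frame adapted to $\cH\oplus\cV$. The map $X\wedge Y\mapsto\frac12(X\wedge Y+JX\wedge JY)$ is the orthogonal projection of $\Lambda^2\cH$ onto $\uu(\cH)$. So \eqref{nJ2} and \eqref{comm} show that $\mathrm{div}\,Z$ is four times the integrand of the statement.
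\end{proof}

To study the sign of this integrand, we fix a point of $M'$, with tangent space $T=\cH\oplus\cV$, and consider the $\so(T)$-modules
\[\cT_1:=T,\qquad\cT_2:=\Lambda^2T,\qquad\cT_4:=\Sym^2(\Lambda^2T).\]
For $\phi\in\cT_d$ we put
\[F(\phi):=\sum_a|a\phi|^2+\la J_\cH\phi,J_\cV\phi\ra,\]
where $a$ runs through an orthonormal basis of $\uu(\cH)$.

\begin{Lemma}\label{lcas}
We have $F\ge0$ on $\cT_d$. If $F(\phi)=0$, then $\phi$ is annihilated by $\su(\cH)$. It is moreover annihilated by $\uu(\cH)$ if $d=1$, or if $n\ge3$ and $(n,d)\ne(4,4)$, and by $J$ if $n=d=2$.
\end{Lemma}

\begin{proof}
Split the complexification of $\cT_d$ orthogonally into irreducible modules $E$ of $\uu(\cH)\oplus\RM J_\cV$. On $E$, the central elements $J_\cH$ and $J_\cV$ act as scalars $i\sigma$ and $i\mu$, and the Casimir operator $-\sum a^2$ acts as a scalar $c$. So $E$ is an eigenspace of the quadratic form $F$, or part of one, with eigenvalue $c+\mu\sigma$.

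Let $e_1,\dots,e_{n-1}$ be a unitary basis of $\cH$. The elements $t_k:=e_k\wedge Je_k$ of $\uu(\cH)$ are orthonormal and have sum $J_\cH$. Take a weight vector $\psi\in E$, so that $t_k\psi=im_k\psi$ with integers $m_k$ of sum $\sigma$. Completing the $t_k$ to an orthonormal basis, we get $c\ge\sum m_k^2$, and hence
\begin{equation}\label{cas}
c+\mu\sigma\ \ge\ \sum_km_k(m_k+\mu).
\end{equation}
Equality holds only if the remaining basis elements kill $\psi$, in which case $E=\CM\psi$.

We claim that the right-hand side is non-negative for a suitable $\psi$. If $|\mu|\le1$, each term is non-negative, since $m_k$ and $\mu$ are integers. Otherwise $d=4$ and $\mu=\pm2$. Then $E$ lies in $\Sym^2(\cH_\CM\wedge w)$, where $w$ spans $\cV^{1,0}$ or $\cV^{0,1}$. As a $\uu(\cH)$-module this space is
\[(\cH^{1,0}\otimes\cH^{0,1})\oplus\Sym^2\cH^{1,0}\oplus\Sym^2\cH^{0,1}.\]
On the first summand $\sigma=0$, and the right-hand side of \eqref{cas} is $\sum m_k^2$. The other two are irreducible, and there we choose the weight $(\pm2,0,\dots,0)$. This proves the claim, so $F\ge0$.

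If $c+\mu\sigma=0$, then $E$ is one-dimensional. Hence it is killed by $\su(\cH)$, all the $m_k$ equal some $m$, and $m(m+\mu)=0$. Every weight of a tensor of degree $d$ satisfies
\[\sum|m_k|+|\mu|\le d,\qquad \sum|m_k|+|\mu|\equiv d\pmod 2.\]
If $m\ne0$, the left-hand sides equal $n|m|$. This forces $d\ne1$, and either $n=2$ or $n=d=4$. Finally, for $n=d=2$ we get $m=\mu=0$ or $m=-\mu$, and in both cases $J=J_\cH+J_\cV$ kills $E$.
\end{proof}

For $n\ge3$ we set $\kk:=\uu(\cH)$ if $n\ne4$, and $\kk:=\su(\cH)$ if $n=4$. In either case $\cH^{1,0}$ and $\cH^{0,1}$ are inequivalent irreducible $\kk$-modules. Let $\nn$ denote the normalizer of $\hh$ in $\Lambda^2$.

\begin{Proposition}\label{key}
The following hold at every point of $M'$.
\begin{enumerate}[label=(\roman*)]
\item The vectors annihilated by $\hh$ belong to $\cV$.
\item The elements of $\Lambda^2$ which commute with $\hh$ commute with $J$. If $n\ge3$, they are linear combinations of $J_\cH$ and $J_\cV$.
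\item If $n\ge3$, then $\kk\subset\nn$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The tensors in $\cT_d$ annihilated by $\hh$ form a parallel subbundle over $M$. If $\{\phi_k\}$ is an orthonormal basis of its fibre, the form
\[P(\alpha,\beta):=\sum_k\la\alpha\phi_k,\beta\phi_k\ra\]
is independent of the basis, is parallel, and kills $\hh$. By Lemma~\ref{lint}, the integral of $|\theta|^2\sum_kF(\phi_k)$ over $M'$ is zero. By Lemma~\ref{lcas}, $F$ therefore vanishes on every tensor annihilated by $\hh$. The equality case for $d=1$ and $d=2$ gives (i) and (ii). For (iii), take $\phi\in\cT_4$ to be the orthogonal projection of $\Lambda^2$ onto $\hh$. Its annihilator is $\nn$, which contains $\hh$.
\end{proof}

\subsection{The possible holonomy algebras}

\begin{Theorem}\label{talg}
The holonomy algebra of a compact proper lcK manifold is $\so(2n)$, $\so(2n-1)$ or $\uu(n)$, in the standard embedding.
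\end{Theorem}

\begin{proof}
A metric whose holonomy algebra annihilates a non-zero spinor is Ricci-flat \cite{Hitchin}. By Theorem~\ref{t1}, $\hh$ thus annihilates no such spinor. In particular $\hh\ne\su(n)$. We work at a point of $M'$.

{\bf Case 1:} $n=2$. Here $\so(4)=\Lambda^+\oplus\Lambda^-$, both summands are isomorphic to $\so(3)$, and $J\in\Lambda^+$. Suppose that $\hh$ does not project onto $\Lambda^+$. Then it commutes with a non-zero element of $\Lambda^+$, which extends locally to a parallel form. By Proposition~\ref{key}\,(ii) this form is a multiple of $J$. So $J$ is locally parallel, contradicting \eqref{nJ2}.

Thus the projection is onto, and $\hh\cap\Lambda^+$ is an ideal of $\Lambda^+$. If this ideal is zero, $\hh$ is the graph of an isomorphism $\Lambda^+\to\Lambda^-$, that is, a standard $\so(3)$. Otherwise $\hh$ is the sum of $\Lambda^+=\su(2)$ and a non-zero subalgebra of $\Lambda^-$, so it is $\uu(2)$ or $\so(4)$.

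{\bf Case 2:} $n\ge3$. We first show that $\nn$ contains an element of $\cH\wedge\cV$ which does not commute with $J$. On $M'$, write $\nabla_X=\nabla'_X+A_X$, where the connection $\nabla'$ preserves $\cH$ and $\cV$, and $A_X\in\cH\wedge\cV$. By \eqref{nJ2} we have $\nabla'J=0$, and $[A_X,J]\ne0$ for $0\ne X\in\cH$. The bundle $\kk$ is $\nabla'$-parallel and is contained in the $\nabla$-parallel bundle $\nn$. So for every section $a$ of $\kk$,
\[[A_X,a]=\nabla_Xa-\nabla'_Xa\in\nn.\]
The component of $A_X$ orthogonal to the $\kk$-module $\nn\cap(\cH\wedge\cV)$ is therefore $\kk$-invariant. Since $\cH\wedge\cV$ has no non-zero invariants, $A_X\in\nn$, as required.

By Schur's lemma, the complexification of $\nn\cap(\cH\wedge\cV)$ has the form
\[(\cH^{1,0}\wedge W)\oplus(\cH^{0,1}\wedge\overline W)\]
for a subspace $W\subset\cV_\CM$, and we have just seen that $W\not\subset\cV^{0,1}$. If $W=\cV^{1,0}$, this is the off-diagonal part of the algebra $\su(n)$ defined by $J'$, and it generates that algebra. Otherwise $W$ contains a vector $w$ with $\la w,w\ra\ne0$, the metric being extended bilinearly. From
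\[[Z\wedge w,Z'\wedge w]=\la w,w\ra\,Z\wedge Z',\qquad Z,Z'\in\cH^{1,0},\]
we get $\Lambda^2\cH^{1,0}\subset\nn_\CM$. Since $[\Lambda^2\cH^{1,0},\cH^{0,1}\wedge\overline W]=\cH^{1,0}\wedge\overline W$, it follows that $W=\overline W$. So $W$ contains a real vector $v\ne0$, and $\cH\wedge v$ generates $\so(\cH\oplus\RM v)$.

Hence $\nn$ contains $\su(n)$ or $\so(2n-1)$. The orthogonal complement of the ideal $\hh$ in $\nn$ commutes with $\hh$, so it is abelian by Proposition~\ref{key}\,(ii). Thus $[\nn,\nn]\subset\hh$, and $\hh$ itself contains $\su(n)$ or $\so(2n-1)$.

The subalgebra $\so(2n-1)$ is maximal, since its complement is irreducible. For $n\ne4$, the complement $\Lambda^2\CM^n$ of $\uu(n)$ is an irreducible real $\su(n)$-module and generates $\so(2n)$. So an algebra strictly containing $\su(n)$ is $\uu(n)$ or $\so(2n)$. For $n=4$, one of the half-spin representations is an automorphism of $\so(8)$ which takes $\su(4)$ to $\so(6)$ and $\uu(4)$ to $\so(6)\oplus\so(2)$. The only other proper subalgebras containing $\so(6)$ are copies of $\so(7)$. These annihilate a spinor, so they are excluded.
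\end{proof}

\subsection{Parallel vector fields}

\begin{Theorem}\label{tpar}
If a compact proper lcK manifold carries a parallel unit vector field $\xi$, then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The Lee form is a non-zero constant multiple of $\xi$.
\item The Lee form is exact, and $M=\Gamma\backslash(\RM^2\times N)$ with
\[g=\dd s^2+\dd t^2+e^{2c(t)}g_N,\qquad\Omega=\dd s\wedge\dd t+e^{2c(t)}\Omega_N,\qquad\theta=\dd c.\]
Here $(N^{2n-2},g_N,\Omega_N)$ is a complete simply connected K\"ahler manifold and $c$ is smooth and non-constant. The group $\Gamma$ acts freely, properly discontinuously and cocompactly, and preserves $g$, $\Omega$, $\partial_s$ and $\partial_t$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\zeta:=J\xi$. By Proposition~\ref{key}\,(i), $\theta=a\xi+b\zeta$ for some functions $a,b$ on $M$. We extend $\cH$ to $M$ as $\{\xi,\zeta\}^\perp$, and put $\Omega_\cH:=\Omega-\xi\wedge\zeta$. By \eqref{nJ},
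\[\nabla_X\zeta=bX^\cH-aJX^\cH,\qquad\text{so}\qquad\dd\zeta=-2a\,\Omega_\cH,\quad\dd\Omega_\cH=2b\,\zeta\wedge\Omega_\cH.\]
The equation $\dd\theta=0$ reads $\dd a\wedge\xi+\dd b\wedge\zeta=2ab\,\Omega_\cH$. It implies that $ab=0$ and that $\dd a$ vanishes on $\cH$. Now $\dd^2\zeta=0$ gives $\dd a\wedge\Omega_\cH=0$, so $a$ is constant. If $a\ne0$, then $b=0$ and (i) holds.

Let $a=0$. On the universal covering, $\xi=\dd s$ and $\zeta=\dd t$. The vector fields $\xi$ and $\zeta$ are complete and commute. Their flows identify the universal covering with $\RM^2\times N$, where $N:=\{s=t=0\}$. This is a closed complex submanifold on which $\theta$ restricts to zero, so it is complete and K\"ahler, and it is simply connected. As $\dd b\wedge\dd t=0$, we can write $b=c'(t)$ with $c(0)=0$. The field $\xi$ preserves $g$ and $\Omega_\cH$, while $\cL_\zeta g=2b\,g|_\cH$ and $\cL_\zeta\Omega_\cH=2b\,\Omega_\cH$. This gives the formulas in (ii), with $\Gamma$ the deck group.

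It remains to prove that $c$ is $\Gamma$-invariant. An element of $\Gamma$ adds constants $p$ and $k$ to $t$ and $c$, so that $c(t+p)=c(t)+k$ for all $t$. The flow of $\zeta$ at time $p$ is then a diffeomorphism of the compact manifold $M$ which multiplies the volume form by $e^{(2n-2)k}$. Hence $k=0$.
\end{proof}

\section{Parallel complex structures}\label{skah}

\begin{Theorem}\label{tkah}
Let $(M^{2n},g,J,\theta)$ be a compact proper lcK manifold, and suppose that $(g,I)$ is K\"ahler for some complex structure $I$. Then $IJ=JI$ and $\theta$ is exact. If $n=2$, then $I$ and $J$ induce opposite orientations. If $n\ge3$, then $\cV$ and $\cH$ extend smoothly to $M$ and, for exactly one choice of the sign of $I$,
\begin{equation}\label{IJ}
I=J\ \text{ on }\cV,\qquad I=-J\ \text{ on }\cH.
\end{equation}
\end{Theorem}

\begin{proof}
By Proposition~\ref{key}\,(ii), $IJ$ is an involution on $M'$. On the interior of $M\setminus M'$ it is parallel. So the functions $|[I,J]|^2$ and $\tr(IJ)$ are locally constant on a dense open set, and hence constant. Thus $I$ and $J$ commute everywhere. Also $I\ne\pm J$ at every point, since $J$ is not parallel.

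{\bf Case 1:} $n=2$. Both eigenspaces of $IJ$ are complex lines, so the orientations are opposite. The number $b_1(M)$ is even, because $(g,I)$ is K\"ahler. On a compact complex surface with even $b_1$, every class in $H^1(M,\RM)$ contains the real part of a closed holomorphic $1$-form \cite[\S IV.2]{BHPV}. Applying this to $(M,J)$, we write $\theta=\theta_0+\dd\f$ with $\theta_0$ and $J\theta_0$ closed. Following Vaisman \cite{Vaisman}, we compute
\[0=\int_M\dd\bigl(e^{-2\f}J\theta_0\wedge\Omega\bigr)=2\int_Me^{-2\f}\,\theta_0\wedge J\theta_0\wedge\Omega.\]
The last integrand is a positive multiple of $|\theta_0|^2$ times the volume form, so $\theta_0=0$.

{\bf Case 2:} $n\ge3$. Proposition~\ref{key}\,(ii) gives $I=\pm J'$ on $M'$, so $\tr(IJ)=\pm(2n-4)$. We choose the sign of $I$ which makes this trace positive. Then the eigenbundles of $IJ$ extend $\cV$ and $\cH$, and \eqref{IJ} holds. Let $\omega=\omega_\cV+\omega_\cH$ be the K\"ahler form of $I$, so that $\Omega=\omega_\cV-\omega_\cH$. From $\dd\omega=0$, $\dd\Omega=2\theta\wedge\Omega$ and $\theta\wedge\omega_\cV=0$ we obtain
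\begin{equation}\label{dH}
\dd\omega_\cH=\theta\wedge\omega_\cH=\theta\wedge\omega.
\end{equation}
By the hard Lefschetz theorem, multiplication by $[\omega]$ is injective on $H^1(M,\RM)$. Hence $[\theta]=0$.
\end{proof}

\section{Conformally related K\"ahler metrics}\label{scal}

We recall the {\em Calabi Ansatz} \cite{Calabi}, in the form of \cite[Proposition 6.1]{MMP} up to sign conventions. Let $(N,h,J_N,\Omega_N)$ be a compact K\"ahler manifold. Let $p:\Sigma\to N$ be a principal circle bundle, with $2\pi$-periodic generator $\xi$ and a connection form $\alpha$ such that $\dd\alpha=p^*\Omega_N$. Let $\ell$ be a smooth function on $\RM$ which is positive on $(0,b)$, odd about $0$ and about $b$, and satisfies $\ell'(0)=1=-\ell'(b)$. (Equivalently, $\ell^2=r^2(1+A(r^2))$ near $r=0$, with $A$ smooth and $A(0)=0$, and likewise near $b$.) On $\Sigma\times(0,b)$ put
\[g_\ell:=p^*h+\dd r^2+\ell(r)^2\alpha^2,\qquad J_\pm\partial_r:=\ell^{-1}\xi,\qquad J_\pm:=\pm J_N\ \text{ on }\ker\alpha\cap\ker\dd r.\]
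If $\f'=\ell$, the structures $(e^{\pm\f}g_\ell,J_\pm)$ are K\"ahler, with K\"ahler forms $\pm\dd(e^{\pm\f}\alpha)$. The metric completion of $g_\ell$ is an $S^2$-bundle over $N$. Two K\"ahler structures on $M$ {\em come from the Calabi Ansatz} if $M$ is this completion and they extend $(e^{\pm\f}g_\ell,J_\pm)$, up to constant factors in the metrics and signs of the complex structures.

\begin{Proposition}\label{pcal}
In the situation of Theorem~\ref{tkah}, let $n\ge3$ and $\theta=\dd\f$. Then $(g,I)$ and $(e^{-2\f}g,J)$ come from the Calabi Ansatz.
\end{Proposition}

\begin{proof}
We assume \eqref{IJ}, and set
\[\tau:=e^\f,\qquad g_0:=\tau^{-1}g,\qquad K:=I\,\grad\,\tau=\tau I\theta.\]
Let $h_0$ and $\Omega_0$ be the tensors $g_0|_\cH$ and $\tau^{-1}\omega_\cH$, extended by zero on $\cV$. By \eqref{dH}, $\Omega_0$ is closed. Below, $U$ is a section of $\cV$ and $X,Y$ are sections of $\cH$.

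{\bf Step 1: local structure.} Since $\nabla_UI=\nabla_UJ=0$, the operator $\nabla_U$ preserves $\cV$ and $\cH$. So $\cV$ is a totally geodesic foliation for $g$, and also for $g_0$, because $\theta\in\cV$. Differentiating $(I+J)Y=0$ with \eqref{nJ} gives
\begin{equation}\label{XY}
(\nabla_XY)^\cV=-\tfrac12\bigl(\la X,Y\ra\theta+\la IX,Y\ra I\theta\bigr).
\end{equation}
The symmetric part of \eqref{XY} says that $\cL_Uh_0=0$. The skew part says that $[X,Y]^\cV=-\Omega_0(X,Y)K$.

The Hessian of $\tau$ is $\tau S$. We have $S(U,X)=0$, and $S(X,Y)=\frac12|\theta|^2\la X,Y\ra$ by \eqref{XY}. In \eqref{ric}, the tensor $\Ric$ is $I$-invariant and $\Ric^K$ is $J$-invariant. As $I=J$ on $\cV$, the restriction $S|_\cV$ is $I$-invariant. Hence, for some function $u$,
\begin{equation}\label{hess}
\nabla\dd\tau=\tfrac12\tau|\theta|^2\,g|_\cH+u\,g|_\cV.
\end{equation}
This tensor is $I$-invariant, so $K$ is a Killing field for $g$. It preserves $\tau$, so it is also Killing for $g_0$.

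On $M'$ let $\alpha:=\la K,\cdot\ra/|K|^2$. This form is $K$-invariant and $\alpha(K)=1$, so $\dd\alpha(K,\cdot)=0$. By \eqref{hess}, $[\theta,X]\in\cH$, so $\dd\alpha(\theta,X)=0$. Together with the formula for $[X,Y]^\cV$, this gives $\dd\alpha=\Omega_0$.

{\bf Step 2: normal geodesics.} In the rest of the proof, lengths, gradients and geodesics refer to $g_0$. At a zero of $K$, the derivative of $K$ is $uI$ on $\cV$ and zero on $\cH$. Moreover $u\ne0$ there, because a non-trivial Killing field has nowhere vanishing $1$-jet. Each component $N$ of the zero set is a compact submanifold tangent to the kernel of this derivative \cite{Kob}. So $N$ is a complex submanifold with normal bundle $\cV|_N$.

Let $p:\Sigma\to N$ be the unit normal bundle. For $v\in\Sigma$, let $\gamma_v$ be the geodesic with initial velocity $v$, and put $E(v,r):=\gamma_v(r)$. The geodesic $\gamma_v$ stays tangent to $\cV$. It also stays orthogonal to the Killing field $K$. So along it
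\[K=\ell\,I\dot\gamma_v,\qquad\grad\,\f=\ell\,\dot\gamma_v,\]
for a smooth function $\ell$ on $\Sigma\times\RM$. By the Gauss lemma, $E^*\dd\f=\ell\,\dd r$. This form is closed and $\Sigma$ is connected, so $\ell$ depends on $r$ alone. It is odd, since $E(-v,-r)=E(v,r)$. Also $\ell'(0)=u|_N$, so $u$ is constant on $N$. The flow of $K$ acts on $\Sigma$ by rotation with angular speed $u|_N$, and $E$ is equivariant.

Now choose $N$ through a minimum point of $\f$, so that $u|_N>0$. Adding a constant to $\f$, we arrange that $u|_N=1$. The map $E$ is onto and $\f$ has a maximum, so $\ell$ has a first positive zero $b$. The connected set $E(\Sigma\times\{b\})$ lies in one component $N'$ of the zero set of $K$. Let $\Sigma'$ be its unit normal bundle.

Run backwards from time $b$, each $\gamma_v$ is a normal geodesic of $N'$. So the function attached to $N'$ as above is $r\mapsto-\ell(b-r)$. It follows that $\ell$ is odd about $b$ and that $\ell'(b)=u|_{N'}<0$. It also follows that the same construction can be made starting from $N'$, with the same $b$. This provides an inverse to the map
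\[\Sigma\to\Sigma',\qquad v\mapsto-\dot\gamma_v(b).\]
The map is equivariant, so the two rotations have the same period, and $\ell'(b)=-1$.

Every normal geodesic of $N$ therefore travels back and forth between $N$ and $N'$ along segments $\gamma_v([0,b])$. Hence $E(\Sigma\times[0,b])=M$. On $(0,b)$, the $\gamma_v$ are integral curves of the unit field $\zeta:=\grad\,\f/|\grad\,\f|$, and $\f$ is a strictly increasing function of $r$. So $E$ maps $\Sigma\times(0,b)$ bijectively onto $M'=M\setminus(N\cup N')$.

{\bf Step 3: the metric.} The tensors $h_0$, $\Omega_0$ and $\alpha$ vanish on $\zeta$. By Step~1, so do $\dd\Omega_0$ and $\dd\alpha$, and all three tensors are $\zeta$-invariant. Their pull-backs to $\Sigma\times(0,b)$ thus come from $\Sigma$. Letting $r\to0$, we find
\[E^*h_0=p^*h,\qquad E^*\Omega_0=p^*\Omega_N,\]
where $(h,\Omega_N)$ is the K\"ahler structure induced on $N$ by $(g_0,I)$. The form $E^*\alpha$ is a connection form on $\Sigma$ with differential $p^*\Omega_N$. Since $\zeta$ and $I\zeta=K/\ell$ form an orthonormal basis of $\cV$, we obtain $E^*g_0=g_\ell$. In particular $E:\Sigma\times(0,b)\to M'$ is a diffeomorphism. It takes $J_+$ to $I$, and $J_-$ to $J$ by \eqref{IJ}. Finally $g=e^\f g_0$ with $\f'=\ell$, and $M$ is the completion of $M'$ because $N\cup N'$ has codimension two.
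\end{proof}

\subsection{Proof of Theorem \ref{t2}}
The structure $(g_+,J_-)$ is proper lcK, with Lee form $\dd\f$. Apply Theorem~\ref{tkah} and Proposition~\ref{pcal} with $I=J_+$. \qed

\subsection{Proof of Theorem \ref{t3}}
The hypothesis gives $\hh\ne\so(2n)$. By Theorem~\ref{talg}, $\Hol_0(M,g)$ is $\SO(2n-1)$ or $\U(n)$. Note that if the pull-back of $\theta$ to a finite covering is parallel or exact, then so is $\theta$.

If $\Hol_0(M,g)=\SO(2n-1)$, the vectors annihilated by $\hh$ form a parallel line bundle. So Theorem~\ref{tpar} applies on a covering of degree at most two. Alternative (ii) of that theorem is case 2c. In alternative (i), $\theta$ is parallel and has no zeros, so it is not exact. The full holonomy group fixes $\theta$, hence equals $\SO(2n-1)$. This is case~1.

If $\Hol_0(M,g)=\U(n)$, the centre of $\hh$ provides a parallel complex structure $I$ on a covering of degree at most two. By Theorem~\ref{tkah}, $\theta$ is exact, and for $n=2$ we are in case 2b. For $n\ge3$, condition \eqref{IJ} fixes the sign of $I$, so $I$ descends to $M$. Proposition~\ref{pcal} then gives case 2a.

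The cases are distinguished by $n$, by $\Hol_0(M,g)$ and by the exactness of $\theta$, so they exclude one another. \qed

\end{document}
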